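\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\def\E{{\bf E}\,}
\def\P{{\bf P}}
\def\Tr{\mathrm{Tr}\,}
\def\rt{\mathrm t}
\def\bE{\mathbb E}
\def\bP{\mathbb P}
\def\m{\mathbf m}
\def\CN{\mathcal N}
\def\CT{\mathcal T}
\def\vep{\varepsilon}
\def\1{\mathbf 1}

\begin{document}
\title{On the Exact Asymptotics and the Phase Transition\\ of High Moments of Diluted Wigner Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the moments $M_{2s}=\E\Tr H^{2s}$ of $n\times n$ dilute Wigner matrices with $\rho$ non-zero elements per row on average, in the limit $s/\rho\to\chi$. Khorunzhiy found their asymptotics for bounded entries, $\rho=o(n^{1/5})$ and small $\chi$. We determine $M_{2s}$ up to a factor $1+o(1)$ for all $1\ll\rho\ll n$ and all $\chi>0$, when the tails of the entries are lighter than Gaussian. Below an explicit threshold $\chi_c$, the moment is asymptotic to $e^{\chi V_4}$ times the moment of the Gaussian Orthogonal Ensemble, where $V_4$ is the fourth moment of the entries. At $\chi_c$ a second explicit term, produced by one vertex of high degree, takes over. We also show that the first formula holds for small $\chi$ if and only if the entries are sub-Gaussian.
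\end{abstract}

{\it Running title:} Phase Transition of High Moments

\section{Introduction, main results and discussion}

Traces of high powers are a classical way to reach the edge of the spectrum of a large random matrix. For Wigner matrices, the work of Sinai and Soshnikov \cite{SS,S} shows that moments of order up to $n^{2/3}$ do not depend asymptotically on the law of the entries. This is no longer so when most of the entries are replaced by zeros.

We consider the real symmetric matrices $H=H^{(n,\rho)}$ with zero diagonal and
$$
H_{ij}=a_{ij}b_{ij},\qquad 1\le i<j\le n ,
$$
where all the variables are independent. The $a_{ij}$ are copies of a fixed symmetric random variable $a$ with moments $V_{2m}=\E a^{2m}$ and $V_2=1$. The variable $b_{ij}$ equals $\rho^{-1/2}$ with probability $p=\rho/n$ and vanishes otherwise. We study $M_{2s}=\E\Tr H^{2s}$ in the limit
\begin{equation}\label{lim}
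n\to\infty,\qquad \rho\to\infty,\qquad \rho/n\to0,\qquad s/\rho\to\chi\in(0,\infty).
\end{equation}
The sign $\sim$ means that the ratio tends to $1$. We denote by $\rt_s$ the Catalan numbers and put $f(z)=\sum_s\rt_sz^s$. We write $G_{2s}$ for the expected trace of the $2s$-th power of the $n\times n$ matrix of the Gaussian Orthogonal Ensemble (GOE) with variances $(1+\delta_{ij})/n$.

Khorunzhiy \cite{K} proved that if $|a|\le U$, $\rho=o(n^{1/5})$ and $\chi<\chi_0(U)$, then
\begin{equation}\label{old}
M_{2s}\sim n\hat m_s,\qquad\text{where } F=\sum_s\hat m_sz^s\ \text{ solves }\ F=1+zF^2+\frac{V_4}{\rho}\,\frac{z^2}{(1-zF)^4}.
\end{equation}
He remarked that the proof extends to $\rho=o(n^{1/2})$, expected the result for all exponents below $2/3$, and asked whether boundedness can be relaxed. In \cite{K3} he had treated $s=O(n^{2/3})$ with $\rho\ge n^{2/3+\vep}$.

Later work has identified two mechanisms at the spectral edge. The first is a shift of the edge of order $1/\rho$, seen in the $1/\rho$-expansion of moments of fixed order \cite{EM,HP} and in the local law of Lee and Schnelli \cite{LS}. The second is that a row of squared norm $\alpha>2$ creates eigenvalues near $\pm\alpha/\sqrt{\alpha-1}$ \cite{ADK,TY}. Augeri and Basak \cite{AB} found the large deviations of the top eigenvalue for $\log n\ll\rho\ll n$. In that range their theorem gives $M_{2s}$ up to a factor $e^{o(\rho)}$.

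We determine $M_{2s}$ up to a factor $1+o(1)$ in the whole of (\ref{lim}). Put
$$
L(t)=\E e^{ta^2},\qquad I(\alpha)=\sup_t\,\{t\alpha-L(t)+1\},\qquad
\ell(\alpha)=\log\frac{\alpha^2}{4(\alpha-1)},\qquad
\chi_c=\inf_{\alpha>2}\frac{I(\alpha)}{\ell(\alpha)} .
$$
Our main hypothesis, which covers all bounded laws, is
\begin{equation}\label{light}
L(t)<\infty\quad\text{for all } t.
\end{equation}
For $\chi\ge\chi_c$ the function $\chi\ell-I$ then has a unique maximizer $\alpha$ on $[2,\infty)$ (Lemma \ref{var}). We set
\begin{equation}\label{par}
\theta=I'(\alpha),\qquad \mu=\frac1{\alpha-1},\qquad y=\chi(1-\mu),\qquad x=\frac{\mu}{(1+\mu)^2},
\end{equation}
\begin{equation}\label{Lam}
\Lambda=\mu^2\Big(\chi+\frac{\theta^2L''(\theta)}2\Big),\qquad \Delta=1-\chi\,\ell''(\alpha)L''(\theta),
\end{equation}
\begin{equation}\label{Gam}
\Gamma(\sigma,p)=\max_u\min_{t,z}\Big\{u\log\frac u{et}+\frac{\log(1+p(L(t)-1))}p+\int_0^u\log f((1+2pr)z)\,dr-(\sigma-u)\log z\Big\}.
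\end{equation}
Here $(u,t,z)$ ranges over a small neighborhood of $(y,\theta,x)$. We will see that this is a non-degenerate critical point at $(\sigma,p)=(\chi,0)$, so that $\Gamma$ is analytic near $(\chi,0)$.

\begin{theorem}\label{main}
Assume (\ref{light}) and consider the limit (\ref{lim}). If $\chi<\chi_c$, then
\begin{equation}\label{sub}
M_{2s}\sim e^{\chi V_4}\,G_{2s}.
\end{equation}
If $\chi\ge\chi_c$, then
\begin{equation}\label{sup}
M_{2s}\sim e^{\chi V_4}\,G_{2s}+\frac{2n}{\sqrt\Delta}\,\exp\Big\{\rho\,\Gamma\Big(\frac s\rho,\frac\rho n\Big)+V_4\Lambda\Big\}.
\end{equation}
For $\chi>\chi_c$ the second term is exponentially larger than the first.
\end{theorem}

We call $a$ {\it sub-Gaussian} if $L(t)<\infty$ for some $t>0$. This is the exact condition for (\ref{sub}) at small $\chi$.

\begin{theorem}\label{subg}
(a) If $a$ is sub-Gaussian, there is $\chi_0>0$ such that (\ref{sub}) holds in the limit (\ref{lim}) for all $\chi<\chi_0$. Conversely, if $V_4<\infty$ and, for some $\chi>0$, (\ref{sub}) holds along all sequences (\ref{lim}), then $a$ is sub-Gaussian.

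(b) Let $a$ be sub-Gaussian, let $\beta=\lim_{t\to\infty}2t^{-2}\log\E e^{ta}$ exist, and let $\rho/\log n\to\infty$. Put
$$
I_\beta(\alpha)=\min\Big\{I(\alpha),\frac{\alpha-1}{4\beta}\Big\},\qquad \chi_\beta=\inf_{\alpha>2}\frac{I_\beta(\alpha)}{\ell(\alpha)},
$$
with $I_\beta=I$ if $\beta=0$. Then (\ref{sub}) holds for $\chi<\chi_\beta$ and fails for $\chi>\chi_\beta$.
\end{theorem}

{\it Remarks}

1. For $a=\pm1$ we have $I(\alpha)=\alpha\log\alpha-\alpha+1$ and $\chi_c\approx8.8$. The constant $\chi_0(1)$ of \cite{K} is below $10^{-6}$.

2. The series $F$ of (\ref{old}) has a square-root singularity at $\frac14(1-V_4/\rho+O(\rho^{-2}))$, and singularity analysis, uniform in the parameter $1/\rho$, gives $\hat m_s\sim e^{\chi V_4}\rt_s$ (see \cite[Ch.~VII, IX]{FS}). Also $G_{2s}\sim n\rt_s$ for $s=o(n^{2/3})$ \cite{SS}. Hence (\ref{old}) holds for all $\chi<\chi_c$ and $\rho=o(n^{2/3})$, which confirms the expectation of \cite{K}. Both bounds are sharp. For $\chi>\chi_c$ this follows from (\ref{sup}). For $\rho\gg n^{2/3}$, the Tracy--Widom law gives $G_{2s}\ge c4^s\gg n\rt_s$.

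3. If $\rho=o(n^{1/2})$, one may put $p=0$ in (\ref{sup}), and
$$
\Gamma(\sigma,0)=\sigma\log4+\max_{\alpha'\ge2+\sqrt2}\{\sigma\ell(\alpha')-I(\alpha')\}.
$$
The two terms of (\ref{sup}) are then comparable when $s=\chi_c\rho-\frac{3}{2\ell(\alpha)}\log\rho+O(1)$, so the theorem includes the critical window.

4. We do not treat $s/\rho\to\infty$. For tails of exactly Gaussian order we do not obtain an analogue of (\ref{sup}).

\medskip
The proof regards the weights of closed walks as a probability measure. An estimate with errors $e^{o(\rho)}$ determines the local structure of a typical walk (Section 3). Exact surgeries on walks then convert this rough information into a comparison with Gaussian matrices with error $1+o(1)$ (Section 4). Section 5 contains the explicit computations.

Several tools are classical. Counting by surgeries is the switching method known from McKay's work on regular graphs, and the reversal of a sub-walk is Kotzig's transformation of Eulerian tours. Lemma \ref{best} uses the coding behind the BEST theorem \cite{BEST}. Counts of fringe subtrees go back to Aldous. Pruning of simple leaves is used, for example, in \cite{HP}. The results of \cite{AB} enter only the proof of Theorem \ref{subg}.

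\section{Walks, profiles and their weights}

A {\it walk} of length $2s$ is a sequence $w=(w_0,\dots,w_{2s})$ in $\{1,\dots,n\}$ with $w_0=w_{2s}$ that traverses each unoriented edge or loop $e$ an even number $2m_e$ of times. The vertex $w_0$ is its {\it root}, and the edges with $m_e\ge1$ form its {\it graph}. A non-loop edge is {\it simple} if $m_e=1$. We put
$$
d_v=\#\{0\le i\le 2s:\ w_i=v\},\qquad D=\max_vd_v,\qquad\text{so that}\quad \sum_vd_v=2s+1 .
$$
The {\it profile} $\m$ of $w$ consists of the root and the numbers $m_e$. It determines all $d_v$. Let $\CN(\m)$ be the number of walks with profile $\m$.

Given numbers $\omega_m\ge0$ with $\omega_1=1$, and $\gamma\in[0,1]$, the weight of a walk is
\begin{equation}\label{wt}
\Pi(w)=\prod_{e\text{ not a loop}}\frac{\omega_{m_e}}{n\rho^{m_e-1}}\ \prod_{e\text{ a loop}}(2m_e-1)!!\Big(\frac{2\gamma}n\Big)^{m_e},
\end{equation}
the products being taken over its graph. We write $\Pi(\m)$ for the total weight of the walks with profile $\m$. The sum of all weights is $M_{2s}$ for the {\it dilute weights} $\omega_m=V_{2m}$, $\gamma=0$. It is $G_{2s}$ for the {\it GOE weights} $\omega_m=(2m-1)!!\,p^{m-1}$, $\gamma=1$.

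Let $\bar\omega_m$ be the larger of these two values of $\omega_m$, and let $\bar\Pi$ be the corresponding weight with $\gamma=1$. If $a$ is sub-Gaussian, then $\bar\omega_m\le K_0^{m-1}m!$ for some $K_0\ge1$. Under (\ref{light}), for every $\delta>0$ and all large $n$,
\begin{equation}\label{del}
\bar\omega_m\le C_\delta\,\delta^{m-1}m!,\qquad m\ge1 .
\end{equation}

\subsection{Removal of two traversals}

Let $e=uv$ be a non-loop edge with $m_e\ge2$. Take two traversals of $e$ in the same direction, delete them, and reverse the part of the walk between them. The result is a walk $w'$ whose profile $\m'$ has $m_e$ lowered by one, together with two instants $i<i'$ such that $\{w'_i,w'_{i'}\}=\{u,v\}$. This correspondence is a bijection. Let $\sigma_e(w)$ be the number of pairs of traversals of $e$ with the same direction, and let $d'$ refer to $\m'$. Then
\begin{equation}\label{sw}
\sum_{w\text{ of profile }\m}\sigma_e(w)=d'_ud'_v\,\CN(\m').
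\end{equation}
We have $\sigma_e\ge m_e(m_e-1)$, with equality if $e$ is a bridge of the graph.

For a loop $e=vv$, deleting two traversals gives $\binom{2m_e}2\CN(\m)=\binom{d'_v+1}2\CN(\m')$. Hence
\begin{equation}\label{loop}
m_e\,\Pi(\m)\le \frac{2(d'_v)^2}{n}\,\Pi(\m').
\end{equation}

\begin{lemma}\label{thin}
Let $A$ be a set of simple edges of a profile $\m^0$. Suppose that the weights used on $A$ satisfy $\omega_m\le CK^{m-1}m!$ with $C\ge1$. Consider the profiles that are obtained from $\m^0$ by raising the $m_e$, $e\in A$, by $k$ in total, and that satisfy $\sum_{uv\in A}d_ud_v\le Q$. Their total weight is at most
$$
C^{|A|}\,\frac{(KQ/\rho)^k}{k!}\,\Pi(\m^0).
$$
\end{lemma}

\begin{proof}
At the price of the factor $C^{|A|}$ we may take $\omega_m=K^{m-1}m!$ on $A$. Then (\ref{sw}) gives $(m_e-1)\Pi(\m)\le Kd'_ud'_v\,\Pi(\m')/\rho$. The constraint passes from $\m$ to $\m'$. Summing over $e\in A$ and $\m$, we see that the total weights $S_k$ satisfy $kS_k\le(KQ/\rho)S_{k-1}$.
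\end{proof}

\subsection{Reduction to trees}

The last exits of a walk from its non-root vertices form a spanning tree $T$ of its graph. Let $\Pi(\m,T)$ be the weight of the walks with profile $\m$ and last-exit tree $T$.

\begin{lemma}\label{best}
Suppose that $p\,\omega_m\le(\delta/16)^mm!$ for all $m\ge1$. Let $\m^0$ be a profile of length $2(s-k)$ whose graph is a tree $T$. Then
$$
\sum_{\m}\Pi(\m,T)\le\frac{(\delta s^2/\rho)^k}{k!}\,\Pi(\m^0),
$$
where $\m$ runs over the profiles of length $2s$ that have the root and the vertices of $\m^0$ and agree with it on $T$.
\end{lemma}

\begin{proof}
A walk is determined by the ordered lists of exits from its vertices. Given $T$, the list of $v$ has $d_v-1$ free places. Fix the number of traversals in each direction of every edge outside $T$. Conservation of flow then determines these numbers on $T$, and the lists are counted by a product of multinomial coefficients.

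An edge of $T$ contributes two factorials to the denominator. Their arguments add up to $2m_e-1$, so their product is at least $m_e!(m_e-1)!$. Summing over the directions of the other edges, we get
$$
\#\{w\text{ with profile }\m\text{ and tree }T\}\le\prod_v(d_v-1)!\ \prod_{e\in T}\frac1{m_e!(m_e-1)!}\ \prod_{e\notin T}\frac{c_e^{m_e}}{(2m_e)!},
$$
where $c_e=1$ for loops and $c_e=4$ otherwise. For $\m^0$ this is an equality, since all lists that end with the exits to the parents produce a walk.

For $e\notin T$, the last factor multiplied by the weight of $e$ is at most $(\delta/4\rho)^{m_e}/m_e!$. Next, $k!/\prod_{e\notin T}m_e!$ counts the orderings of the $k$ added edges, and each ordering gives a sequence of $2k$ vertices. Adding these vertices one at a time, we find
$$
\sum_{\m}\frac{k!}{\prod_{e\notin T}m_e!}\prod_v\frac{(d_v-1)!}{(d^0_v-1)!}\le\prod_{i=0}^{2k-1}\Big(\sum_vd_v^0+i\Big)\le(2s)^{2k}.
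$$
The lemma follows.
\end{proof}

Apply Lemma \ref{best} with $\delta=16K_0$, and then Lemma \ref{thin} to all edges of the tree with $Q=(2s+1)^2$. For sub-Gaussian $a$ this gives the first of the bounds
\begin{equation}\label{crude}
M_{2s}\le n4^se^{Cs^2/\rho},\qquad G_{2s}\le n4^se^{Cs^2/n}.
\end{equation}
The second follows in the same way from the GOE weights with $\rho=n$.

\section{Walks on the exponential scale}

In this section we assume (\ref{light}).

\subsection{The two phases}

For $0\le u\le\sigma$ put
$$
\psi(u)=u\log\frac ue+\inf_{t>0}\{L(t)-1-u\log t\},
$$
$$
\phi(\sigma,u)=(2\sigma-u)\log(2\sigma-u)-\sigma\log\sigma-(\sigma-u)\log(\sigma-u).
$$
Let $\Psi(u)=\psi(u)+\phi(\chi,u)$ and $\Psi_*=\max_{[0,\chi]}\Psi$. The next statement is proved in Section 5.

\begin{lemma}\label{var}
The function $\psi(u)/u$, extended by $0$ at $u=0$, is continuous and strictly increasing. For $\chi\ge\chi_c$, the function $\chi\ell-I$ has a unique maximizer $\alpha$ on $[2,\infty)$, and $\ell''(\alpha)<0$. The set of maximizers of $\Psi$ is $\{0\}$ if $\chi<\chi_c$, $\{0,y\}$ if $\chi=\chi_c$, and $\{y\}$ if $\chi>\chi_c$.
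\end{lemma}

We say that the {\it bulk phase} is present if $\chi\le\chi_c$. Its parameters are $(y,\theta,\mu,x)=(0,0,1,\frac14)$. The {\it hub phase} is present if $\chi\ge\chi_c$, and its parameters are given by (\ref{par}). In both phases
\begin{equation}\label{rel}
y=\theta L'(\theta)=\chi(1-\mu),\qquad \theta=\frac{\chi\mu(1-\mu)}{1+\mu},\qquad f(x)=1+\mu .
\end{equation}
In the hub phase this follows from $\theta=\chi\ell'(\alpha)$ and $\alpha=L'(\theta)$. We define $\Lambda$ by (\ref{Lam}) in both phases, so that $\Lambda=\chi$ in the bulk phase.

Let $\tau$ be a finite rooted tree, and let $\deg\tau$ be the degree of its root. A vertex $v$ of a walk has {\it type} $(m,\tau)$ if a bridge $e\ni v$ with $m_e=m$ separates $v$ from the root, and the part of the graph behind $e$ is a copy of $\tau$, rooted at $v$, with simple edges only. Then $d_v=m+\deg\tau$. Let $N_{m,\tau}$ be the number of vertices of this type.

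Let $P_1$ be the law of the Galton--Watson tree with offspring probabilities $\mu^k/(1+\mu)^{k+1}$, $k\ge0$. This tree is finite because $\mu\le1$. Let $P_m$ be the law of $m$ independent such trees glued at their roots. Put
$$
\nu_m=\frac{V_{2m}\theta^m}{m!}+\chi\mu\,\1_{m=1},\qquad \pi(m,\tau)=\nu_mP_m(\tau).
$$
Write $\bullet$ for the one-vertex tree. By (\ref{rel}) we have $\sum_m m\nu_m=\chi$ and
\begin{equation}\label{mass}
\sum_{m,\tau}\pi(m,\tau)\deg\tau=\chi-y,\qquad
\sum_{m,\tau}\pi(m,\tau)(m+\deg\tau)=2\chi-y,\qquad
\pi(1,\bullet)=2\chi x .
\end{equation}

\begin{theorem}\label{ld}
Fix a type $(m,\tau)$ and $\vep>0$. Call a walk of length $2s$ exceptional if none of the present phases satisfies both
$$
|D/\rho-y|\le\vep\qquad\text{and}\qquad N_{m,\tau}/\rho\ge\pi(m,\tau)-\vep .
$$
There is $c>0$ such that, in the limit (\ref{lim}), the exceptional walks have $\bar\Pi$-weight at most $ne^{\rho(\Psi_*-c)}$ for large $n$.
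\end{theorem}

\subsection{Star walks}

A {\it star walk} is a walk, taken up to relabeling, whose graph is a tree in which all non-simple edges contain the root. Suppose that it has length $2j$ and leaves the root $d$ times. It is then coded by two objects. The first is a plane forest with $d$ trees and $j$ vertices, which describes the $d$ excursions. The second is a partition of $\{1,\dots,d\}$, which tells which excursions start with the same edge. Give the star walk the weight $\prod_e\bar\omega_{m_e}\rho^{1-m_e}$.

The series $\bar L(t)=1+\sum_m\bar\omega_mt^m/m!$ converges to $L(t)$ locally uniformly as $p\to0$. The number of forests and the total weight of the partitions are, respectively,
\begin{equation}\label{star}
\frac d{2j-d}\binom{2j-d}j\le e^{\rho\phi(j/\rho,\,d/\rho)},\qquad
\frac{d!}{\rho^d}\,[t^d]\,e^{\rho(\bar L(t)-1)}\le e^{\rho\psi(d/\rho)+o(\rho)},
\end{equation}
uniformly in $d\le j\le s$.

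\begin{lemma}\label{conc}
Fix $\mu\in(0,1]$, a type $(m,\tau)$ and $\vep,C>0$. Let $d\le j\le C\rho$, and fix a partition of $\{1,\dots,d\}$ with $n_m$ blocks of size $m$. Take $d$ independent plane trees of law $P_1$. The probability that they have $j$ vertices in total and that the resulting star walk has
$$
N_{m,\tau}<\big((j-d)\1_{m=1}+n_m\big)P_m(\tau)-\vep\rho
$$
is at most $e^{-c\rho}$ for large $\rho$. The constant $c>0$ does not depend on $d$, $j$ or the partition.
\end{lemma}

\begin{proof}
Code the trees in depth-first order by an infinite i.i.d.\ sequence of offspring numbers. Consider three counts:
\begin{itemize}
\item the occurrences of the finitely many codes of $\tau$ among the first $j$ letters;
\item the copies of $\tau$ among the first $d$ trees;
\item the blocks of size $m$ whose trees glue to $\tau$.
\end{itemize}
Their means are $jP_1(\tau)+O(1)$, $dP_1(\tau)$ and $n_mP_m(\tau)$. By the bounded differences inequality, each deviates from its mean by $\vep\rho/4$ with exponentially small probability. If the forest has $j$ vertices, then $N_{m,\tau}$ equals the third count plus $\1_{m=1}$ times the difference of the first two.
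\end{proof}

\subsection{Proof of Theorem \ref{ld}}

We use small constants $\vep'\ge\eta\ge\delta>0$, chosen in this order. The constants $C$ below do not depend on them.

{\it Step 1: thinning.} By (\ref{del}), Lemma \ref{best} applies for large $n$. We use it to pass from a walk to the profile on its last-exit tree. Let $S$ consist of the root and of the vertices with $d_v>\delta\rho$ in this profile, so that $r=|S|\le C/\delta$. We apply Lemma \ref{thin} twice.

First we make simple all edges whose parent end is outside $S$. Here we take $K=K_0$, $C=1$ and $Q=\delta\rho(2s+1)$. Then we make simple the fewer than $r$ edges with both ends in $S$. Here we use (\ref{del}), with $K=\delta$ and $Q=(2s+1)^2$.

Let $2j=2(s-k)$ be the final length. The set $S$ has polynomially many possible values. By the multinomial theorem, the walks that lead to a given final profile weigh at most
\begin{equation}\label{loss}
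\rho^{O_\delta(1)}\,(C\delta\rho)^k/k!
\end{equation}
times as much as that profile.

{\it Step 2: passage to a star walk.} Take a walk with the final profile and forget its labels. The labelings have total weight at most $n\prod_e\bar\omega_{m_e}\rho^{1-m_e}$. Each non-root $v\in S$ has a simple parent edge, so the steps below $v$ form one interval of time. Cut out these intervals, the innermost first. We get $r$ closed walks, one from each vertex of $S$, each with non-simple edges only at its starting point.

Concatenate these walks at a common root. The result is a star walk with $d=d^{(1)}+\dots+d^{(r)}$ departures from the root. Its partition refines the division into intervals of lengths $d^{(i)}$. The operation can be undone if $2(r-1)$ instants of time are given, so (\ref{loss}) keeps its form.

By (\ref{star}), all star walks of length at most $2s$ weigh at most $e^{C\rho}$. Given $\eta$, choose $\delta$ so small that the terms with $k>\eta\rho$ contribute at most $ne^{-\rho}$, and that the sum of (\ref{loss}) over $k$ is at most $e^{\eta\rho}$. From now on $k\le\eta\rho$.

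Put $u=d/\rho$ and $u'=\max_id^{(i)}/\rho$. The original walk satisfies $|D-\rho u'|\le\delta\rho+2k+1$. The subtrees behind vertices of type $(m,\tau)$ are disjoint, and those that meet no modified edge and no vertex of $S$ are unaffected. Hence $N_{m,\tau}$ of the original walk is at least that of the star walk minus $2k+r$.

{\it Step 3: there is at most one large piece.} For given $j$ and $d^{(i)}$, (\ref{star}) and Lemma \ref{var} bound the weight of the star walks by
$$
\exp\big\{\rho\,[\phi(j/\rho,u)+u\,\psi(u')/u']+o(\rho)\big\}.
$$
The bracket is continuous. At $j/\rho=\chi$ it is at most $\Psi_*$, with equality only if $u=u'=y$ for a present phase. Suppose that $(u,u')$ is not within $\vep'$ of such a point. By compactness, the bracket is then at most $\Psi_*-c(\vep')$ for small $\eta$. These terms are acceptable if $\eta<c(\vep')/2$.

{\it Step 4: the remaining terms.} Let $u$ and $u'$ be within $\vep'$ of $y$. Then $|D/\rho-y|\le\vep$ if $\vep'$ is small. We drop the restriction on the partition.

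The cardinality of a set of forests equals its Galton--Watson probability multiplied by
$$
(1+\mu)^{2j-d}\mu^{d-j}=e^{\rho\phi(\chi,y)+O(\vep'\rho)}.
$$
In the hub phase, the partitions with block counts $(n_i)_{i\ge1}$ have weight
$$
\frac{d!\,e^{\rho(\bar L(\theta)-1)}}{(\rho\theta)^d}\ \prod_{i\ge1}\P\big\{\mathrm{Poisson}(\rho\bar\omega_i\theta^i/i!)=n_i\big\},
$$
and the first factor is $e^{\rho\psi(y)+O(\vep'\rho)}$. So the partitions with $n_m/\rho<V_{2m}\theta^m/m!-\vep/4$ lose a factor $e^{-c\rho}$, with $c$ independent of $\vep'$. In the bulk phase there are no such partitions, and all partitions together weigh at most $e^{O(\vep'\rho)}$.

For the other partitions we use Lemma \ref{conc} with $\vep/4$. Altogether, the star walks that come from exceptional walks weigh at most $e^{\rho(\Psi_*-c+O(\vep'))}$, with $c>0$ independent of $\vep'$. A small $\vep'$ completes the proof. \qed

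\section{Typical walks and comparison with Gaussian matrices}

We assume (\ref{light}) until Subsection 4.5. Let $\kappa$ be half of the value $y$ of the hub phase if this phase is present, and let $\kappa=1$ otherwise. A {\it hub} is a vertex that the walk leaves at least $\kappa\rho$ times. We treat two settings together.

In the {\it bulk setting} ($\chi\le\chi_c$), $\Omega_s$ is the set of walks of length $2s$ without hubs. All vertices and edges are called {\it ordinary}.

In the {\it hub setting} ($\chi\ge\chi_c$), $\Omega_s$ is the set of walks for which the vertex $o=n$ is a hub. The edges at $o$ always carry the dilute weights, so there is no loop at $o$. All other vertices and edges are ordinary.

The ordinary edges carry any weights (\ref{wt}) with $\omega_m\le\bar\omega_m$, possibly depending on $n$. Let $Z_s$ be the total weight of $\Omega_s$, and let $\bP_s,\bE_s$ refer to the normalized weights. Put
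$$
X=\sum_{e\text{ ordinary, not a loop}}(m_e-1)+\sum_{e\text{ a loop}}m_e ,
$$
the sums being over the graph of the walk. The weight $Z^0_s$ of the walks of $\Omega_s$ with $X=0$ does not depend on the choice of $\omega_m$ and $\gamma$.

\begin{theorem}\label{cmp}
In both settings, if $\omega_2\to\omega$, then $Z_s\sim e^{\omega\Lambda}Z_s^0$.
\end{theorem}

The statements below hold for every sequence $s$ with $s/\rho\to\chi$ and every sequence of weights. They are therefore uniform in the weights and in any window of width $o(\rho)$ for $s$.

\subsection{Typical walks}

\begin{lemma}\label{typ}
There are sets $\CT_s\subset\Omega_s$ with $\bP_s(\CT_s)\ge1-e^{-\sqrt\rho}$ such that, uniformly on $\CT_s$:

(a) $N_{m,\tau}/\rho\to\pi(m,\tau)$ for each type, and $d_o/\rho\to y$ in the hub setting;

(b) $\sum_{v\in A}d_v=o(\rho)$ for every set $A$ of $o(\rho)$ ordinary vertices.

\noindent Moreover, $Z_{s-1}/Z_s\to x$.
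\end{lemma}

\begin{proof}
A walk with $l\le s+1$ vertices has $n^le^{-o(\rho)}$ labelings. In the bulk setting we have $Z_s\ge ne^{\rho\Psi_*-o(\rho)}$, because $\Psi_*=\chi\log4$ and the growth rate of plane trees with bounded degrees tends to $4$ as the bound increases.

In the hub setting we have $Z_s\ge e^{\rho\Psi_*-o(\rho)}$. To see this, take the star walks rooted at $o$ with $d=\lfloor y\rho\rfloor$. For them both bounds (\ref{star}), with $L$ in place of $\bar L$, are sharp up to $e^{o(\rho)}$, by Stirling's formula and the local limit theorem. Also, a walk has $O(1)$ hubs. So the requirement that $o$ be a hub multiplies the $\bar\Pi$-weight of any set invariant under relabeling by $O(1/n)$.

Thus the exceptional walks of Theorem \ref{ld} have probability at most $e^{-c\rho}$, and the definition of $\Omega_s$ selects the phase. Let $\vep$ decrease, and let the finite set of controlled types grow, slowly with $n$. This gives sets $\CT_s$ on which $D/\rho\to y$ and $\liminf N_{m,\tau}/\rho\ge\pi(m,\tau)$ for every type.

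Recall that $\sum_vd_v=2s+1$. By (\ref{mass}), one vertex with $d_v=D$ and the vertices of finitely many types already account for all but an arbitrarily small fraction of this sum. This gives the matching upper bound for $N_{m,\tau}$. It shows that $D=d_o$ in the hub setting. It also gives (b), since $d_v$ is bounded on finitely many types.

A vertex of type $(1,\bullet)$ can be erased together with its two steps. Conversely, it can be inserted into a walk of length $2s-2$ at any of $2s-1$ instants, with any of $n-O(s)$ labels, and this multiplies the weight by $1/n$. On typical walks these operations preserve membership in $\Omega$. Hence
$$
Z_s\,\bE_sN_{1,\bullet}\sim2s\,Z_{s-1},
$$
and $\bE_sN_{1,\bullet}\sim2sx$ by (a) and (\ref{mass}).
\end{proof}

\subsection{Vertices of high degree}

\begin{lemma}\label{tail}
There are $C,c>0$ such that, for large $n$ and all $d$,
$$
\bE_s\big[\1_{\CT_s}\,\#\{v\text{ ordinary}:d_v=d\}\big]\le C\rho\,e^{-cd}.
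$$
\end{lemma}

\begin{proof}
By Lemma \ref{typ}(b), only $d=o(\rho)$ occurs. All lengths $2j$ below therefore have $j=s+o(\rho)$, and $Z_{j-1}\le Z_j\le(2/x)Z_{j-1}$.

{\it Step 1: vertices with simple edges.} Let $U_{j,h}$ be the total weight of the pairs $(w,v)$, where $w\in\Omega_j$ and $v$ is an ordinary vertex with no loop and exactly $h$ edges, all simple. We claim that, for $h=o(\rho)$,
\begin{equation}\label{U}
U_{j,h}\le C\rho\,e^{-c_1h}Z_j .
\end{equation}
Cyclic shifts of time preserve $\Omega_j$ and the weights. So the pairs in which $v$ is the root form a fraction $h/2j\le1/2$ of $U_{j,h}$, and we may discard them.

Each passage $u\to v\to u'$ links two neighbors of $v$, and each neighbor occurs twice. The $h$ passages thus arrange the $h$ neighbors into disjoint cycles, possibly of length one or two. Fix a large integer $B$ and put $k=\lfloor h/2B\rfloor$. If $k=0$, then (\ref{U}) is trivial.

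Suppose first that there are more than $k$ cycles. Select $k$ of them by a fixed rule. For each selected cycle, replace $v$ by a new label in all its passages. This gives at least $(n/2)^k$ walks of $\Omega_j$ with the same weight. The original is recovered from $v$ and the $k$ new vertices. So these pairs weigh at most $2j(4j/n)^kZ_j$.

Suppose now that there are at most $k$ cycles. Orient them. By a fixed rule, select $k$ disjoint groups, each made of $B$ consecutive elements of a cycle. This is possible because $h/B-k\ge k$. In each group choose a non-empty interval $J$ that avoids the last element of the group. There are $\binom B2^k$ choices, and no two chosen intervals are adjacent.

For each $J$ take a new vertex $v_J$, and reattach to it the edges from $J$ to $v$. A passage inside $J$ becomes $u\to v_J\to u'$. Each of the two passages between $J$ and its complement receives one extra step along $vv_J$. We obtain a walk of $\Omega_{j+k}$ with $k$ more simple edges. Its weight is $n^{-k}$ times the original one, and there are at least $(n/2)^k$ choices of labels.

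In the new walk $v$ has at most $h$ neighbors. The original walk and all the choices are recovered from $v$ and the set of its $k$ neighbors $v_J$. So these pairs weigh at most
$$
2(j+k)\binom hk2^k\binom B2^{-k}Z_{j+k}\le C\rho\,\Big(\frac{32e}{x(B-1)}\Big)^kZ_j ,
$$
where we used $\binom hk\le(4eB)^k$. For large $B$ this proves (\ref{U}).

{\it Step 2: general vertices.} Let $w\in\CT_s$ and $d_v=d$, and fix $\delta>0$. We perform three reductions.
\begin{itemize}
\item Remove the loop at $v$ by iterating (\ref{loop}). Here $2d^2/n\le\delta d$.
\item Make the ordinary edges at $v$ simple by Lemma \ref{thin} with $K=K_0$ and $C=1$. By Lemma \ref{typ}(b), applied to the ordinary neighbors of $v$, we may take $Q=\delta\rho d$.
\item Make the edge $vo$ simple, if it exists, by Lemma \ref{thin} and (\ref{del}), with $K=\delta$ and $Q=d(2s+1)$.
\end{itemize}
If the length drops by $2k$ in total, the combined factor is at most $C_\delta(C\delta d)^k/k!$. We arrive at a pair counted by $U_{s-k,h}$ with $d-1-2k\le h\le d$. By (\ref{U}), the expectation in the lemma is at most
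$$
C_\delta'\,\rho\sum_{k\ge0}\frac{(C\delta d)^k}{k!}\,e^{-c_1(d-2k)}=C_\delta'\,\rho\,\exp\{-c_1d+C\delta e^{2c_1}d\}.
$$
It remains to take $\delta$ small.
\end{proof}

\subsection{Proof of Theorem \ref{cmp}}

We first show that
\begin{equation}\label{EX}
\bE_sX\to\omega\Lambda .
\end{equation}
All the variables below are bounded by powers of $\rho$, so the complement of $\CT_s$ is negligible. By Lemma \ref{tail}, we may also neglect the event that an ordinary vertex has $d_v>\log^2\rho$, and
\begin{equation}\label{five}
\bE_s\sum_{v\text{ ordinary}}d_v^5=O(\rho).
\end{equation}

By (\ref{loop}) and (\ref{five}), the loops contribute $O(\rho/n)$ to $\bE_sX$. By Lemma \ref{thin} with $A=\{e\}$, the ordinary edges with $m_e\ge3$ contribute at most
$$
s\sum_{k\ge2}k\,\frac{(K_0\rho^{-1}\log^4\rho)^k}{k!}+o(1)=o(1).
$$

Let $X_2$ be the number of ordinary non-loop edges with $m_e=2$. Let $Y$ be the sum of $d_ud_v$ over the simple ordinary edges $uv$, and let $Y'\le Y$ be the part of this sum over bridges. By (\ref{sw}),
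\begin{equation}\label{X2}
\frac{\omega_2Z_{s-1}}{2\rho Z_s}\,\bE_{s-1}Y'-o(1)\ \le\ \bE_sX_2\ \le\ \frac{\omega_2Z_{s-1}}{2\rho Z_s}\,\bE_{s-1}Y .
\end{equation}

Fix a finite set $\mathcal F$ of types. Let $Y_{\mathcal F}\le Y'$ be the part of the sum over the edges that join a vertex with type in $\mathcal F$ to one of its children. On typical walks there are at most $(\chi-y+o(1))\rho$ simple ordinary edges. By (\ref{mass}), all but $\vep_{\mathcal F}\rho$ of them are counted in $Y_{\mathcal F}$, where $\vep_{\mathcal F}\to0$ as $\mathcal F$ exhausts all types. Over ordinary edges and vertices we have $\sum_{uv}d_u^2d_v^2\le\sum_vd_v^5$. So the Cauchy--Schwarz inequality and (\ref{five}) give
$$
\bE_{s-1}(Y-Y_{\mathcal F})\le C\rho\sqrt{\vep_{\mathcal F}}+o(1).
$$

The limit of $Y_{\mathcal F}/\rho$ is given by Lemma \ref{typ}(a). Under $P_m$, the root degree $k$ has mean $m\mu$ and variance $m\mu(1+\mu)$, so the mean of $(m+k)k$ is $m(m+1)\mu(1+\mu)$. Independently of $k$, each child has mean number of visits $1+\mu$. Therefore both $\bE_{s-1}Y/\rho$ and $\bE_{s-1}Y'/\rho$ tend to
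$$
\mu(1+\mu)^2\sum_mm(m+1)\nu_m=\mu(1+\mu)^2\big(2\chi+\theta^2L''(\theta)\big)=\frac{2\Lambda}x .
$$
With (\ref{X2}) and $Z_{s-1}/Z_s\to x$, this proves (\ref{EX}).

Now put $Z(t)=\sum_{w\in\Omega_s}t^{X(w)}\Pi(w)$. For $t\le1$ this corresponds to the allowed weights $t^{m-1}\omega_m$ and $t\gamma$. By (\ref{EX}), $(\log Z)'(t)\to\omega\Lambda$ uniformly on $[t_0,1]$ for every $t_0>0$. Hence $Z(t_0)/Z(1)\to e^{-(1-t_0)\omega\Lambda}$. Finally, $0\le Z(t_0)-Z(0)\le t_0Z(1)$, and we let $t_0\to0$. \qed

\subsection{Proof of Theorem \ref{main}}

The GOE weights do not depend on $\rho$. We may therefore study them with $a=\pm1$ and with $\rho$ replaced by a large multiple of $s$, so that only the bulk phase is present. Theorem \ref{ld} and Theorem \ref{cmp} with $\omega=0$ then show that a fraction $1-o(1)$ of $G_{2s}$ comes from walks with $X=0$ and $D=o(s)$. Hence, for any $\chi$ and any fixed $\kappa>0$,
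\begin{equation}\label{G0}
\text{the walks with $X=0$ and no hub have total weight }(1+o(1))\,G_{2s}.
\end{equation}

If $\chi\le\chi_c$, Theorem \ref{cmp} and (\ref{G0}) show that the walks without hubs contribute $(1+o(1))e^{\chi V_4}G_{2s}$ to $M_{2s}$. If $\chi<\chi_c$, the other walks are negligible by Theorem \ref{ld}. This proves (\ref{sub}).

Let $\chi\ge\chi_c$, and take the hub setting with the dilute weights. By symmetry and Lemma \ref{typ}(b), the walks with a hub contribute
$$
nZ_s\,\bE_s\big[1/\#\{\text{hubs}\}\big]\sim nZ_s .
$$
Applying Theorem \ref{cmp} twice, we get $Z_s\sim e^{V_4\Lambda}Z_s^{\rm G}$, where $Z_s^{\rm G}$ is defined with the GOE weights on the ordinary edges. In Section 5 we prove the following.

\begin{lemma}\label{gauss}
In the hub setting, $Z^{\rm G}_s\sim2\Delta^{-1/2}\exp\{\rho\,\Gamma(s/\rho,p)\}$, and $\Gamma(\chi,0)=\Psi_*$.
\end{lemma}

This gives (\ref{sup}) at $\chi=\chi_c$. If $\chi>\chi_c$, then $\Psi_*>\Psi(0)=\chi\log4$. By Theorem \ref{ld} and (\ref{crude}), both the weight of the walks without hubs and $G_{2s}$ are exponentially smaller than the hub term. The theorem is proved. \qed

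\subsection{Proof of Theorem \ref{subg}}

\begin{lemma}\label{crit}
Let $a$ be sub-Gaussian, $\chi'>\chi$ and $s'=\lfloor\chi'\rho\rfloor$. If $M_{2s'}\le n4^{s'}e^{o(\rho)}$, then (\ref{sub}) holds.
\end{lemma}

\begin{proof}
Regard a walk as a cyclic word, and repeatedly erase leaves attached by simple edges. Unless the walk is the contour of a tree, a core of some length $2k>0$ remains. The walk is recovered by inserting a plane forest with $2k$ trees and $s-k$ edges and choosing the starting instant. There are $\frac ks\binom{2s}{s-k}$ such forests, and the change of the starting instant gives a factor $s/k$. So the walks with a core of length $2k$ weigh $e^{o(\rho)}\binom{2s}{s-k}W_k$, where $W_k$ does not depend on $s$.

By Stirling's formula,
$$
4^{-s}\binom{2s}{s-k}=e^{-sJ(k/s)+o(\rho)},\qquad J(u)=(1+u)\log(1+u)+(1-u)\log(1-u).
$$
The function $J(u)/u$ is strictly increasing. Comparison with $s'$ shows that $M_{2s}\le n4^se^{o(\rho)}$. It also shows that, for each $\vep'>0$, the terms with $k\ge\vep'\rho$ weigh at most $n4^se^{-c\rho}$.

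For $k<\vep'\rho$, a Galton--Watson forest with $\mu=1$ and $2k$ trees has $s-k$ edges with probability $e^{-O(\vep'\rho)}$. The same holds for one tree with $s$ edges. We use the first two counts in the proof of Lemma \ref{conc} and take $\vep'$ small. It follows that the walks with $N_{1,\tau}/\rho<\chi P_1(\tau)-\vep$ weigh at most $n4^se^{-c\rho}$. By (\ref{mass}) with $y=0$, so do the walks with $D>\vep\rho$.

This is the conclusion of Theorem \ref{ld} for the dilute weights, with the bulk phase alone. In the bulk setting, Subsections 4.1--4.3 use only this conclusion and the bound $\omega_m\le K_0^{m-1}m!$. They therefore apply to the weights $t^{m-1}V_{2m}$, $\gamma=0$, and give $M_{2s}\sim e^{\chi V_4}Z_s^0$. Now (\ref{sub}) follows from (\ref{G0}).
\end{proof}

Under the hypotheses of part (b), the main theorem of \cite{AB}, in the case of zero diagonal, states that
$$
\rho^{-1}\log\P\big\{\lambda_{\max}(H)>\alpha/\sqrt{\alpha-1}\big\}\to-I_\beta(\alpha)\qquad\text{for every }\alpha>2 .
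$$
The same holds for $\|H\|$, by symmetry. We have $\E\|H\|^{2s}\le M_{2s}\le n\E\|H\|^{2s}$ and $n=e^{o(\rho)}$. Large values of $\|H\|$ are controlled by (\ref{crude}) applied to $M_{4s}$, and contours of trees give $M_{2s}\ge4^se^{-o(\rho)}$. Laplace's principle now yields
$$
\rho^{-1}\log(4^{-s}M_{2s})\to\max\Big\{0,\ \sup_{\alpha>2}\big(\chi\ell(\alpha)-I_\beta(\alpha)\big)\Big\}.
$$
Part (b) follows from Lemma \ref{crit} and (\ref{crude}). Note that $\chi_\beta>0$, since $I_\beta(2)>0$ and $I_\beta$ grows at least linearly.

For part (a), sum over the walks of length $2s'$ up to relabeling:
$$
\frac{M_{2s'}}n=e^{o(\rho)}\sum n^{-g}\prod_eV_{2m_e}\rho^{1-m_e},
$$
where $g\ge0$ is the cycle rank of the graph. We have $V_{2m}\le K_0^{m-1}(2m-1)!!$. So the sum can only increase if we replace $a$ by a standard Gaussian variable, $\rho$ by $\rho/K_0$, and $n$ by $\min\{n,\lceil\rho^2\rceil\}$. The new model satisfies the hypotheses of (b). Hence the condition of Lemma \ref{crit} holds whenever $K_0\chi'$ is below the threshold of the Gaussian law.

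Conversely, the walks along a single edge give $M_{2s}\ge(n-1)V_{2s}\rho^{1-s}$. Take $s=\lfloor\log n\rfloor$ and $\rho=s/\chi$. Then (\ref{sub}) and the second bound in (\ref{crude}) imply $V_{2s}\le(Cs)^s$ for all large $s$. So $a$ is sub-Gaussian. \qed

\section{Auxiliary statements}

\subsection{Proof of Lemma \ref{var}}

On $[1,\infty)$, the function $I'$ is the inverse of $L'$. It is concave and increasing, and $I(1)=I'(1)=0$. For $u>0$, the infimum that defines $\psi(u)$ is attained where $tL'(t)=u$. Substitution gives
$$
\psi(u)=\max_{\alpha\ge1}\{u\log\alpha-I(\alpha)\},\qquad \psi'(u)=\log L'(t).
$$
So $\psi$ is strictly convex with $\psi(0)=\psi'(0)=0$, which proves the first statement.

The ratio $I/\ell$ tends to infinity at both ends of $(2,\infty)$, so $\chi_c$ is positive and is attained. Let $\chi\ge\chi_c$. Then the maximum of $\chi\ell-I$ is non-negative, and any maximizer $\alpha$ is a critical point. Put $v=1-2/\alpha$. By the concavity of $I'$,
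$$
\chi\ell(\alpha)\ge I(\alpha)\ge\frac{\alpha-1}2I'(\alpha)=\frac{\alpha-1}2\,\chi\ell'(\alpha)=\frac{\chi v}2 .
$$
On the other hand, $\ell(\alpha)=-\log(1-v^2)<v^2/(1-v^2)$. Hence $v>\sqrt2-1$, that is, $\alpha>2+\sqrt2$. On this half-line
$$
\ell''(\alpha)=-\frac{\alpha^2-4\alpha+2}{\alpha^2(\alpha-1)^2}<0 .
$$
So $\chi\ell-I$ is strictly concave there, and the maximizer is unique.

Finally, we maximize $u\log\alpha-I(\alpha)+\phi(\chi,u)$ first in $u$. It is strictly concave in $u$, and $\partial_u\phi=\log\frac{\chi-u}{2\chi-u}$. For $\alpha\le2$ the maximum is at $u=0$ and equals $\chi\log4-I(\alpha)$. For $\alpha>2$ it is at $u=\chi(\alpha-2)/(\alpha-1)$ and equals $\chi\log4+\chi\ell(\alpha)-I(\alpha)$. Maximizing in $\alpha$ gives the last statement. \qed

\subsection{A recurrence for the GOE resolvent}

Let $A$ be the GOE matrix of size $N=n-1$ with variances $(1+\delta_{ij})/n$. Regard $R=(\lambda-A)^{-1}$ as a formal series in $1/\lambda$, and write
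$$
F_d(\lambda)=\E R_{11}^d=\sum_{j\ge0}g_{j,d}\,\lambda^{-d-2j},\qquad q_d=\frac{N+2d}n .
$$
The numbers $g_{j,d}$ are non-negative, with $g_{j,0}=\1_{j=0}$. We put $g_{-1,d}=0$.

\begin{lemma}\label{rec}
For $d\ge1$ and $j\ge0$,
\begin{equation}\label{recur}
g_{j,d}=g_{j,d-1}+q_d\,g_{j-1,d+1}-\frac{d+2j-2}{nd}\,g_{j-1,d}.
\end{equation}
Let $\tilde g_{j,d}$ solve the same recurrence without the last term. If $j,d\le s$ and $d\ge cs$ for a fixed $c>0$, then $g_{j,d}=(1+O(s/n))\,\tilde g_{j,d}$.
\end{lemma}

\begin{proof}
Multiply $\lambda R_{11}=1+(AR)_{11}$ by $R_{11}^{d-1}$ and use Gaussian integration by parts. Since $(R^2)_{11}=-R_{11}'$, we get
$$
\lambda F_d=F_{d-1}+\frac1n\Big(\E R_{11}^d\Tr R-\frac{2d-1}dF_d'\Big).
$$
For $i\ne1$, the expectation $\E R_{11}^dR_{1i}$ is invariant under rotations of the coordinates $1$ and $i$. Differentiating in the angle gives
$$
\E\big[2dR_{11}^{d-1}R_{1i}^2+R_{11}^d(R_{ii}-R_{11})\big]=0 .
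$$
Summing over $i\neq1$, we obtain $\E R_{11}^d\Tr R=(N+2d)F_{d+1}+2F_d'$. Thus $\lambda F_d=F_{d-1}+q_dF_{d+1}+F_d'/(nd)$, which is (\ref{recur}).

The number $\tilde g_{j,d}$ is the total weight of the paths with steps $\pm1$ that start at height $d$ and first reach $0$ after $T=d+2j$ steps. An up-step from height $h$ has weight $q_h\ge1$. In particular $\tilde g_{j-1,d}\le\tilde g_{j,d}$, and $g\le\tilde g$ by induction. Let $h_i$ be the height when $i$ steps remain. Iterating the recurrence for $\tilde g-g$, we obtain
$$
0\le1-\frac{g_{j,d}}{\tilde g_{j,d}}\le\frac1n\Big\langle\sum_{i=1}^T\frac i{h_i}\Big\rangle ,
$$
where the brackets denote the weighted average over the paths.

The paths form a distributive lattice under the pointwise order. The weight is an increasing function on it, and the sum is a decreasing one. By the FKG inequality \cite{FKG}, such functions are negatively correlated under the uniform measure. So the weighted average is at most the uniform one.

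A uniform path, read backwards, is a random arrangement of $j+d$ up-steps and $j$ down-steps conditioned to stay positive. By the ballot theorem, the condition has probability $d/T$, which is bounded below. Hoeffding's inequality for sampling without replacement then shows that $h_i\le id/2T$ has probability at most $Ce^{-c'i}$. Hence each $i/h_i$ has bounded mean, and the average is $O(s)$.
\end{proof}

\subsection{Proof of Lemma \ref{gauss}}

Let $\xi\in\mathbb R^{N}$ be the row $o$ of $H$, taken independent of $A$. By rotation invariance, $\xi^{\sf T}R\xi$ has the law of $|\xi|^2R_{11}$. So the walks of length $2s$ that start at $o$ and leave it exactly $d$ times have weight $\E|\xi|^{2d}\,g_{s-d,d}$. Allowing any starting instant, we get
\begin{equation}\label{ZG}
Z_s^{\rm G}=\sum_{d\ge\kappa\rho}\frac{2s}d\,\E|\xi|^{2d}\,g_{s-d,d},\qquad
\E|\xi|^{2d}=\frac{d!}{\rho^d}\,[t^d]\big(1+p(L(t)-1)\big)^{n-1}.
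\end{equation}
By Lemma \ref{typ}(a), only the terms with $u=d/\rho=y+o(1)$ matter. By Lemma \ref{rec}, we may replace $g$ by $\tilde g$ in them.

Split a path at its first visits to $d-1,\dots,0$. This gives $\tilde g_{s-d,d}=[z^{s-d}]\prod_{h=1}^df_h(z)$, where $[z^i]f_h$ is the weight of the Dyck paths of length $2i$ based at height $h$. This weight lies between $\rt_iq_h^i$ and $\rt_iq_h^ie^{2i^2/n}$. The coefficients with $i>s$ play no role, and we replace them by $\rt_iq_h^i$.

Fix $x_0\in(x,1/4)$. For $i\le s$ we have $e^{2i^2/n}-1\le(2i^2/n)e^{2is/n}$. Hence $f_h(z)=f((1+2h/n)z)+O(1/n)$, uniformly in $h\le d$ and $|z|\le x_0$. As $f$ has no zeros in this disc,
$$
\prod_{h=1}^df_h(z)=(1+O(p))\exp\Big\{\rho\int_0^u\log f((1+2pr)z)\,dr\Big\},\qquad|z|\le x_0 .
$$

We evaluate both coefficients by Cauchy's formula, on the circles through the minimizers $t$ and $z$ of (\ref{Gam}). By (\ref{rel}) and $xf'(x)/f(x)=\mu/(1-\mu)$, these minimizers tend to $\theta$ and $x$. All coefficients of $L$ and $f$ are positive. So on each circle the real part of the exponent has a unique non-degenerate maximum on the positive axis, uniformly for small $p$ and $u$ near $y$. The second derivatives of the exponents in $\log t$ and $\log z$, divided by $\rho$, tend to
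$$
\theta\big(\alpha+\theta L''(\theta)\big)\qquad\text{and}\qquad\frac{\chi\mu(1+\mu)}{(1-\mu)^2}.
$$
Let $\Psi_{\sigma,p}(u)$ be the minimum over $t,z$ in (\ref{Gam}). The saddle point method and Stirling's formula show that the $d$-th term of (\ref{ZG}) is
\begin{equation}\label{term}
(1+o(1))\,\frac{2}{\sqrt{2\pi\rho\,\chi\mu(1+\mu)}}\ \sqrt{\frac{\alpha}{\alpha+\theta L''(\theta)}}\ \exp\{\rho\,\Psi_{s/\rho,p}(d/\rho)\}.
\end{equation}

The function $\Psi_{\sigma,p}(u)$ is analytic in $(\sigma,p,u)$ near $(\chi,0,y)$, and $\Psi_{\sigma,0}(u)=\psi(u)+\phi(\sigma,u)$. Using $\theta=\chi\ell'(\alpha)$, we compute
$$
\Psi''(y)=\frac{L''(\theta)}{\alpha(\alpha+\theta L''(\theta))}-\frac1{\chi\mu(1+\mu)}
=-\frac{\alpha\,\Delta}{(\alpha+\theta L''(\theta))\,\chi\mu(1+\mu)} .
$$
By Lemma \ref{var}, $\Delta>1$. Thus the maximum in (\ref{Gam}) is non-degenerate, $\Gamma$ is analytic near $(\chi,0)$, and $\Gamma(\chi,0)=\Psi_*$. By Laplace's method, summing (\ref{term}) over $d$ multiplies its maximal value by $(1+o(1))\sqrt{2\pi\rho/|\Psi''(y)|}$. The result is $(2+o(1))\Delta^{-1/2}e^{\rho\Gamma(s/\rho,p)}$. \qed

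\end{document}
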